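\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Id}{\mathrm{Id}}

\title{Sharp Aubin inequalities of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a sharp improved Sobolev inequality of order $2s$ on $\Sn$ for functions whose critical density has zero barycenter, for every $s>0$ such that $n-2s$ exceeds an absolute constant. The leading coefficient is $2^{-2s/n}$, only constants give equality, and the lower-order term is an $L^r$ norm with the smallest possible exponent $r=2n/(n-2s+4)$. In these dimensions, the case $s=1$ strengthens the theorem of Wei, Yan and Ye, and the inequality with an $L^2$ term holds if and only if $s\le2$. For antipodally even functions, we extend Dolbeault's inequality to all $n\ge3$ and $0<s<n/2$.
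\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<n/2$, and let $d\sigma$ be the uniform probability measure on the unit sphere $\Sn\subset\mathbb R^{n+1}$. Norms and scalar products refer to $d\sigma$, and functions are real-valued. Set
\[
 \lambda=n-2s,\qquad \theta=\frac{2s}n,\qquad \alpha=2^{-\theta},\qquad
 p=\frac{2n}{n-2s},\qquad q=\frac{2n}{n+2s}.
\]
The conformally covariant operator of order $2s$, normalized by $P_{2s}1=1$, is $P_{2s}=\Lambda_s(-\Delta)$, where
\[
 \Lambda_s(z)=\frac{\Gamma(\frac n2-s)}{\Gamma(\frac n2+s)}\,
 \frac{\Gamma(\zeta+\frac12+s)}{\Gamma(\zeta+\frac12-s)},\qquad
 \zeta=\sqrt{z+\tfrac{(n-1)^2}4}.
\]
Thus $P_2=1-\frac4{n(n-2)}\Delta$, and $P_4$ is the Paneitz operator. The kernel of $K_s=P_{2s}^{-1}$ is a positive multiple of $(1-\xi\cdot\eta)^{-\lambda/2}$. Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb} and its dual form \cite{Beckner} are
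\begin{equation}\label{eq:HLS}
 \langle f,K_sf\rangle\le\|f\|_q^2,\qquad \|u\|_p^2\le\langle u,P_{2s}u\rangle.
\end{equation}
Both are conformally invariant, and their extremals are the conformal images of constants. We call $u$ \emph{balanced} if $\int\xi|u|^p\,d\sigma=0$. Antipodally even functions are balanced.

\medskip
\noindent\textbf{Question.}
For which $s$ and $r$ does every balanced $u\in H^s(\Sn)$ satisfy
\begin{equation}\label{eq:question}
 \|u\|_p^2\le\alpha\langle u,P_{2s}u\rangle+(1-\alpha)\|u\|_r^2\,?
\end{equation}
\medskip

The inequality becomes stronger as $r$ decreases. Its two coefficients are forced by a pair of antipodal bubbles and by constants.

The case $s=1$, $r=2$ has recently been settled. Aubin \cite{Aubin} obtained the leading coefficient up to an arbitrarily small loss, with an unspecified lower-order coefficient; see also Hang and Wang \cite{HangWang}. Frank, Jin, Wang and Xiong \cite{FJWX} and Zhou and Zou \cite{ZhouZou} removed the loss. Dolbeault \cite{Dolbeault} conjectured \eqref{eq:question} in this case for even functions. Wei, Yan and Ye proved his conjecture, along with the axially symmetric case, in \cite{WYY1}. In \cite{WYY2} they proved \eqref{eq:question} with $s=1$, $r=2$ for all balanced functions and all $n\ge3$. The analogue at $s=n/2$ is the Chang--Yang conjecture, proved by Gui and Moradifam \cite{GM} for $n=2$ and by Gui, Li, Wei and Ye \cite{GLWY} for $n\ge3$. To our knowledge, \eqref{eq:question} was not known for any other order, nor for any $r<2$.

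Our main result answers the question for all $s$ and $r$ once $n-2s$ is large.

\begin{theorem}\label{thm:main}
There is an absolute constant $\lambda_0$ with the following property. Let $s>0$, $n-2s\ge\lambda_0$, and
\[
 r_*=\frac{2n}{n-2s+4}.
\]
Then every balanced $u\in H^s(\Sn)$ satisfies
\begin{equation}\label{eq:main}
 \|u\|_p^2\le\alpha\langle u,P_{2s}u\rangle+(1-\alpha)\|u\|_{r_*}^2,
\end{equation}
with equality only for constants. Neither coefficient can be lowered. Moreover, whenever $n-2s>4$ and $0<r<r_*$, inequality \eqref{eq:question} fails, even if $1-\alpha$ is replaced by an arbitrary finite constant.
\end{theorem}

For $s=1$, \eqref{eq:main} reads
\[
 \|u\|_{2n/(n-2)}^2\le\frac{4\alpha}{n(n-2)}\|\nabla u\|_2^2+\alpha\|u\|_2^2+(1-\alpha)\|u\|_{2n/(n+2)}^2 .
\]
By H\"older's inequality, this is strictly stronger than the inequalities of \cite{WYY1,WYY2} in the dimensions covered. The exponent $2n/(n+2)$ also occurs in the unconstrained inequality of Li and Ricciardi \cite{LR} on compact manifolds. Since $r_*\le2$ exactly when $s\le2$, we also obtain the range of the $L^2$ form.

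\begin{corollary}\label{cor:L2}
Let $n-2s\ge\lambda_0$. Then \eqref{eq:question} with $r=2$ holds for all balanced functions if and only if $s\le2$. In particular, it holds for the Paneitz operator and fails for the GJMS operators of order at least six.
\end{corollary}

The proof gives no numerical value for $\lambda_0$, and we leave \eqref{eq:main} open when $n-2s<\lambda_0$. Some restriction is necessary, since \eqref{eq:main} fails for $n=1$ and small $s$; see Remark~\ref{rem:circle}. Proposition~\ref{prop:low} gives a weaker inequality, with the sharp leading coefficient, for all $n-2s>2$.

For even functions we can treat every order in every dimension $n\ge3$.

\begin{theorem}\label{thm:even}
Let $n\ge3$ and $0<s<n/2$. Every antipodally even $u\in H^s(\Sn)$ satisfies
\begin{equation}\label{eq:even}
 \|u\|_p^2\le\langle u,\Lambda_s(-2^{-2/n}\Delta)u\rangle,
\end{equation}
with equality only for constants. The factor $2^{-2/n}$ cannot be lowered. If $0<s\le1$, then $u$ also satisfies \eqref{eq:question} with $r=2$.
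\end{theorem}

The case $s=1$ is Dolbeault's conjecture. We derive Theorem~\ref{thm:even} from the isoperimetric comparison of \cite{WYY1}, by passing through the heat semigroup.

The proof of Theorem~\ref{thm:main} is variational. We work with the density $\rho=|u|^p$ and the first inequality in \eqref{eq:HLS}, whose kernel is positive at every order. A counterexample gives a limiting minimizer, to which we apply conformal variations corrected to preserve the barycenter. These variations come from \cite{GLWY,WYY1,WYY2}. From \cite{WYY2} we also take the use of the eigenvectors of the second moment matrix, of transverse directions, and of test functions with disjoint supports. The identity behind the summed second variation is that of Frank and Lieb \cite{FL}.

The additional ingredients are a cutoff estimate whose error is smaller than $1-\alpha$ by a factor of order $1/\lambda$, and a determinant bound for the lower-order term. We argue along a sequence with $\lambda\to\infty$ and distinguish three cases for the largest eigenvalue $m$ of $\int\xi\xi^T\rho\,d\sigma$.

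\begin{center}
\begin{tabular}{c|l}
\hline
Limit of $m$ & Source of the contradiction\\
\hline
$0$ & sum of all second variations, and the determinant bound \eqref{eq:det}\\
in $(0,1)$ & cutoffs force an atom, which violates the identity \eqref{eq:KW}\\
$1$ & cutoffs, and the sum of the transverse second variations\\
\hline
\end{tabular}
\end{center}

Section~\ref{sec:even} treats even functions. Section~\ref{sec:centered} sets up the constrained problem, and Section~\ref{sec:variation} derives its variational identities. The three cases are excluded in Section~\ref{sec:cases}. Section~\ref{sec:end} completes the proof of Theorem~\ref{thm:main}. An estimate for $\Lambda_s$ is deferred to the appendix.

\section{The antipodally even case}\label{sec:even}

Let $n\ge3$ and $\alpha_1=2^{-2/n}$. Write $C_v$ for the cap of measure $v$ about a fixed pole, $I(v)$ for its perimeter divided by $\operatorname{Vol}(\Sn)$, and $f^*$ for the decreasing rearrangement of $f\ge0$ about that pole. We use two results of \cite[Lemmas 2.1 and 2.2]{WYY1}, which rest on Viana's theorem \cite{Viana}. An antipodally invariant set of measure $v$ has normalized perimeter at least $\alpha_1^{-1/2}I(v)$. A nonconstant even function $0\le f\in H^1(\Sn)$ satisfies
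\begin{equation}\label{eq:PS}
 \|\nabla f^*\|_2^2<\alpha_1\|\nabla f\|_2^2.
\end{equation}
The next lemma follows by the classical symmetrization method for parabolic equations; see \cite{Bandle,Berard}.

\begin{lemma}\label{lem:heat}
If $0\le f\in L^1(\Sn)$ is even and $t>0$, then $\langle f,e^{t\alpha_1\Delta}f\rangle\le\langle f^*,e^{t\Delta}f^*\rangle$.
\end{lemma}

\begin{proof}
Both sides are continuous in $L^1$, so we may take $f$ to be a positive nonconstant even polynomial. Fix $N$, put $\tau=t/N$, and let
\[
 f_k=(1-\tau\alpha_1\Delta)^{-k}f,\quad g_k=(1-\tau\Delta)^{-k}f^*,\quad
 U_k(v)=\sup_{\sigma(A)=v}\int_Af_k\,d\sigma,\quad V_k(v)=\int_{C_v}g_k\,d\sigma.
\]
Each $f_k$ is a nonconstant even polynomial. Hence $U_k$ is $C^1$, and it is smooth outside a finite set. If $l=U_k'(v)$ is a regular value of $f_k$, the coarea formula, the Cauchy--Schwarz inequality and the perimeter bound give
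\[
 -\alpha_1\int_{\{f_k>l\}}\Delta f_k\,d\sigma\ge-I(v)^2U_k''(v).
\]
Integrating the resolvent equations over $\{f_k>l\}$ and over $C_v$, we get
\[
 U_k-\tau I^2U_k''\le U_{k-1},\qquad V_k-\tau I^2V_k''=V_{k-1}.
\]
If $U_{k-1}\le V_{k-1}$, then $U_k-V_k$ is convex wherever it is positive. It vanishes at $0$ and $1$, so $U_k\le V_k$. Since $U_0=V_0$, induction yields $U_N\le V_N$, and
\[
 \langle f,f_N\rangle\le\int_0^\infty U_N(\sigma(f>l))\,dl\le\int_0^\infty V_N(\sigma(f>l))\,dl=\langle f^*,g_N\rangle.
\]
Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The beta integral and the subordination formula give, with $c>0$,
\[
 \frac1{\Lambda_s(z)}=c\int_0^\infty e^{-y\zeta}\Bigl(2\sinh\frac y2\Bigr)^{2s-1}dy,\qquad
 e^{-y\zeta}=\int_0^\infty\frac{y\,e^{-y^2/(4t)}}{\sqrt{4\pi t^3}}\,e^{-t\zeta^2}\,dt.
\]
Thus $1/\Lambda_s$ is the Laplace transform of a positive function. In particular, $A=\Lambda_s(-\alpha_1\Delta)$ has an inverse with positive kernel. Let $u$ be even with $\|u\|_p=1$, and set $f=|u|^{p-1}$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:heat} and \eqref{eq:HLS},
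\[
 1=\langle f\operatorname{sgn}u,u\rangle^2\le\langle f,A^{-1}f\rangle\langle u,Au\rangle,\qquad
 \langle f,A^{-1}f\rangle\le\langle f^*,K_sf^*\rangle\le1.
\]
This proves \eqref{eq:even}.

If equality holds, then $f^*$ is an extremal of \eqref{eq:HLS}, hence smooth, and Lemma~\ref{lem:heat} is an equality for all $t$. Differentiating at $t=0$ gives $f\in H^1$ and $\alpha_1\|\nabla f\|_2^2=\|\nabla f^*\|_2^2$. By \eqref{eq:PS}, $|u|=1$. Then $\langle u,Au\rangle=\|u\|_2^2$, so $u$ is constant.

Since $\Lambda_s(cz)/\Lambda_s(z)\to c^s$ as $z\to\infty$, the optimality of $\alpha_1$ follows from Remark~\ref{rem:bubbles}. The last assertion follows from \eqref{eq:even} and Lemma~\ref{lem:symbol}.
\end{proof}

\begin{remark}\label{rem:bubbles}
We recall the usual test, as in \cite[Remark 2.4]{WYY1}. With $x=\xi_1$, the bubbles
\[
 U_\varepsilon^\pm=\Bigl(\frac{\varepsilon}{1\mp\sqrt{1-\varepsilon^2}\,x}\Bigr)^{\lambda/2},\qquad 0<\varepsilon<1,
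\]
satisfy $\|U_\varepsilon^\pm\|_p=\langle U_\varepsilon^\pm,P_{2s}U_\varepsilon^\pm\rangle=1$. For the even function $u=U_\varepsilon^++U_\varepsilon^-$ and $\varepsilon\to0$, we have $\|u\|_p^2\to2\alpha$, $\langle u,P_{2s}u\rangle\to2$, and $\|u\|_r\to0$ for $r<p$. So the leading coefficient cannot be less than $\alpha$.
\end{remark}

\section{The centered problem}\label{sec:centered}

For a probability density $\rho$ on $\Sn$, write $f=\rho^{1/q}$ and $t=4/(n+4)$, and define
\[
 H=\langle f,K_sf\rangle,\qquad W=\Bigl(\int\rho^{1-t}\,d\sigma\Bigr)^{1/(1-t)},\qquad
 J=\frac\alpha H+(1-\alpha)W.
\]
Then $H\le1$ and $W\le1$, and $W=1$ only for $\rho\equiv1$. We call $\rho$ centered if $\int\xi\rho\,d\sigma=0$. Theorem~\ref{thm:main} will follow from a stronger statement about densities.

\begin{theorem}\label{thm:dual}
There is an absolute constant $\lambda_0$ such that, if $\lambda\ge\lambda_0$, then $J(\rho)>1$ for every nonconstant centered probability density $\rho$.
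\end{theorem}

Until the end of Section~\ref{sec:cases} we assume $\lambda\ge14$. Put $\kappa=2-q=q\theta$ and $d=1-\xi\cdot\eta$. The eigenvalue of $K_s$ on harmonics of degree $\ell$ is the quotient $(\frac n2-s)_\ell/(\frac n2+s)_\ell$ of rising factorials. Consequently,
\begin{equation}\label{eq:shift}
 d\,K_s(\xi,\eta)=\kappa K_{s+1}(\xi,\eta),\qquad
 K_{s+j+1}=\frac{c_j}{c_j-\Delta}K_{s+j},\qquad c_j=\Bigl(\frac\lambda2-1-j\Bigr)\Bigl(\frac n2+s+j\Bigr),
\end{equation}
and $c_j\ge c_0/2$ for $0\le j\le3$.

By Jensen's inequality for the measure $\rho\,d\sigma$, the function
\begin{equation}\label{eq:w}
 w(\tau)=\Bigl(\int\rho^{1-\tau}\,d\sigma\Bigr)^{2/(n\tau)},\qquad0<\tau<1,
\end{equation}
is nondecreasing, and $W=w(t)^2$. With $q_j=2n/(n+2s+2j)$, inequality \eqref{eq:HLS} at order $s+j$ gives
\begin{equation}\label{eq:higher}
 \langle f,K_{s+j}f\rangle\le\|f\|_{q_j}^2=w\Bigl(\frac{2j}{n+2s+2j}\Bigr)^j\le W^{j/2},\qquad j=1,2.
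\end{equation}

Minimizing sequences for $J$ may concentrate, so we pass to limits of measures. To a centered density we attach the number $W$ and the measures
\[
 d\mu=\rho\,d\sigma,\qquad d\nu=W^{t-1}\rho^{1-t}\,d\sigma,\qquad
 d\pi=K_s(\xi,\eta)f(\xi)f(\eta)\,d\sigma(\xi)\,d\sigma(\eta).
\]
A \emph{state} is a weak limit $(W,\mu,\nu,\pi)$ of such quadruples, with $n$ and $s$ fixed. In a state, $\mu$ and $\nu$ are probability measures, $\mu$ is centered, and $\pi$ is symmetric. Let $\varpi$ be the marginal of $\pi$, and set
\[
 H=\varpi(\Sn),\quad Y=\frac1\kappa\int(1-\xi\cdot\eta)\,d\pi,\quad
 D(\chi)=\frac12\int(\chi(\xi)-\chi(\eta))^2\,d\pi,\quad M=\int\xi\xi^T\,d\mu.
\]
We define $J$ for a state by the same formula as before. For a density, $Y=\langle f,K_{s+1}f\rangle$. In any orthonormal basis, $\sum_iD(\xi_i)=\kappa Y$. The eigenvalues of $M$ are denoted by $m=m_1\ge\dots\ge m_{n+1}$, and their sum is one. For a unit vector $e$ we write
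\[
 x=e\cdot\xi,\qquad y=e\cdot\eta,\qquad V=\int(1-x^2)^2\,d\mu .
\]

\begin{lemma}\label{lem:cutoff}
For every state, every continuous function $\chi$ and every unit vector $e$,
\begin{align}
 \int\chi^2\,d\varpi&\le\mu(\chi\ne0)^\theta\int\chi^2\,d\mu+D(\chi),\label{eq:local}\\
 D(x)&\le\frac\kappa{\lambda-2}(V+2W),\label{eq:cost}\\
 Y&\le\sqrt W\,\bigl[\mu(x\ge0)^{1+2\theta}+\mu(x\le0)^{1+2\theta}\bigr]^{1/2}+V+2W,\label{eq:Y}\\
 H-W^{1+\theta}&\le8(H-Y).\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
Applied to $\chi f$, inequality \eqref{eq:HLS} gives
\[
 \int\chi^2\,d\varpi-D(\chi)=\int\chi(\xi)\chi(\eta)\,d\pi\le\|\chi\|_{L^q(\mu)}^2.
\]
This passes to states, and H\"older's inequality then gives \eqref{eq:local}. The other three inequalities are preserved under weak limits, because the hemispheres in \eqref{eq:Y} are closed. We prove them for densities.

Let $N=Y-\langle xf,K_{s+1}(xf)\rangle$, the pairing of the kernel $(1-xy)K_{s+1}$ with $f\otimes f$. We have $1-xy\le\frac12(1-x^2)+\frac12(1-y^2)+d$, and $d\,K_{s+1}\le K_{s+2}$ pointwise. Also $K_{s+1}^2K_s^{-1}\le2K_{s+2}$ as operators, by \eqref{eq:shift}. The Cauchy--Schwarz inequality for $K_s$, together with \eqref{eq:HLS} and \eqref{eq:higher}, yields
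\begin{equation}\label{eq:N}
 N\le\langle(1-x^2)f,K_{s+1}f\rangle+W\le\sqrt{2VW}+W\le V+2W.
\end{equation}

Put $k=\lambda/2-2>0$. On the open unit ball of $\mathbb R^{n+1}$, the kernel $d^{-k}$ is smooth and positive semidefinite, being a power series in $\xi\cdot\eta$ with positive coefficients. Apply the operator $\mathcal D=(e-x\xi)\cdot\nabla-kx$ in each variable. Since $(e-x\xi)\cdot\nabla_\xi d=x-y-xd$, we find $\mathcal D_\xi d^{-k}=-k(x-y)d^{-k-1}$, and then
\[
 \mathcal D_\eta\mathcal D_\xi d^{-k}=k\,d^{-\lambda/2}\bigl[(1-xy)d-(k+1)(x-y)^2\bigr].
\]
This kernel is again positive semidefinite. Evaluate it at $(R\xi,R\eta)$ with $\xi,\eta\in\Sn$, integrate against $f\otimes f$, and let $R\uparrow1$. Dominated convergence gives $(\lambda-2)D(x)\le\kappa N$, so \eqref{eq:cost} follows from \eqref{eq:N}.

Let $\rho_\pm$ and $f_\pm$ be the restrictions of $\rho$ and $f$ to $\{\pm x\ge0\}$. Positivity of the kernel, and \eqref{eq:higher} applied to the normalizations of $\rho_\pm$, give
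\[
 \langle xf,K_{s+1}(xf)\rangle\le\sum_\pm\langle f_\pm,K_{s+1}f_\pm\rangle\le\sum_\pm\mu(\pm x\ge0)^{\frac12+\theta}\|\rho_\pm\|_{1-t}^{1/2}.
\]
Since $\|\rho_+\|_{1-t}+\|\rho_-\|_{1-t}\le W$, the Cauchy--Schwarz inequality and \eqref{eq:N} prove \eqref{eq:Y}.

Finally, for $z\ge0$,
\[
 1-\prod_{j=0}^3\frac{c_j}{c_j+z}\le\sum_{j=0}^3\frac z{c_j+z}\le\frac{8z}{c_0+z},
\]
so $K_s-K_{s+4}\le8(K_s-K_{s+1})$. As $q_4\le q(1-t)$, we have $\langle f,K_{s+4}f\rangle\le\|f\|_{q(1-t)}^2=W^{1+\theta}$. This proves \eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $m_0=1/(n+1)$ and $Z=W^{1-t}$. Every state satisfies
\begin{equation}\label{eq:det}
 W\le(n+1)(\det M)^{1/(n+1)},\qquad \sum_{i=1}^{n+1}(m_i-m_0)^2\le4m(1-W).
\end{equation}
Moreover,
\begin{equation}\label{eq:R}
 \mathcal R=(1-t)\mu+t\sigma-Z\nu
\end{equation}
is a nonnegative measure of mass $1-Z\le1-W$.
\end{lemma}

\begin{proof}
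For a positive definite matrix $S$, let $h=\xi^TS\xi$. The formula for the volume of an ellipsoid gives $\int h^{-(n+1)/2}\,d\sigma=(\det S)^{-1/2}$. For a density, H\"older's inequality therefore yields
\[
 W\le\Bigl(\int h\rho\,d\sigma\Bigr)\Bigl(\int h^{-n/4}\,d\sigma\Bigr)^{4/n}\le\operatorname{tr}(SM)\,(\det S)^{-1/(n+1)}.
\]
Taking $S=M^{-1}$ proves the first inequality, which passes to states.

Let $\Sigma$ be the sum in \eqref{eq:det}. If $W\le1/2$, it suffices to note that $\Sigma\le m$. Otherwise we apply $z-1-\log z\ge(z-1)^2/(2\max\{1,z\})$ to $z=(n+1)m_i$ and sum over $i$. With the first inequality, this gives $\Sigma\le2m\log(1/W)\le4m(1-W)$. The assertion about $\mathcal R$ follows from $\rho^{1-t}\le(1-t)\rho+t$.
\end{proof}

\begin{proposition}\label{prop:exist}
Suppose that some nonconstant centered density has $J\le1$. Then there is a state with $W<1$ and $m<1$ whose value $J\le1$ is the infimum of $J$ over centered densities.
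\end{proposition}

\begin{proof}
If the infimum is one, take the state of the given density. Otherwise take a limit of a minimizing sequence. Then $J<1$, and $H\le1$ forces $W<1$.

Suppose that $m=1$. Then $\mu$ consists of two equal atoms at points $\pm e$. We have $V=0$, and $W=0$ by \eqref{eq:det}. So $D(x)=0$ by \eqref{eq:cost}, and $D$ vanishes on all Lipschitz functions of $x$. Using $\chi=1-x^2$ in \eqref{eq:local}, we see that $\varpi$ is carried by $\pm e$. Using the positive and negative parts $\chi=x_\pm$, we get $H\le\alpha$. This contradicts $J<1$.
\end{proof}

\section{Variational identities}\label{sec:variation}

Fix a state given by Proposition~\ref{prop:exist}. Let $\bar\nu=\int\xi\,d\nu$, put
\[
 \gamma=\frac{(1-\alpha)H^2}{(1+\theta)\alpha},\qquad a=H-\gamma W,
\]
and define $b\in\mathbb R^{n+1}$ by the Kazdan--Warner type identity
\begin{equation}\label{eq:KW}
 (\Id-M)b=4\gamma W\bar\nu .
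\end{equation}
The condition $J\le1$ means $(1-\alpha)W\le(H-\alpha)/H$. Since $\theta/2\le1-\alpha\le\theta$ and $(1+\theta)\alpha\ge1$, it follows that
\begin{equation}\label{eq:bounds}
 \frac\theta8\le\gamma\le\theta,\qquad
 \gamma W\le\frac{H(H-\alpha)}{(1+\theta)\alpha}\le H-\alpha,\qquad \alpha\le a\le H\le1.
\end{equation}

\begin{proposition}\label{prop:variation}
The state satisfies
\begin{equation}\label{eq:EL}
 \varpi=(a+b\cdot\xi)\mu+\gamma W\nu.
\end{equation}
If $e$ is a unit eigenvector of $M$ with eigenvalue $m_i$, and $\tau=m_i/(1-m_i)$, then
\begin{equation}\label{eq:second}
\begin{aligned}
 &\frac1{2q}\Bigl[\kappa\int x^2\,d\varpi-D(x)-\frac4H\Bigl(\int x\,d\varpi\Bigr)^2\Bigr]\\
 &\qquad\le\gamma W\Bigl[g(\tau)\int x^2\,d\nu-2\tau^2+\frac t2(1+4\tau)^2(e\cdot\bar\nu)^2\Bigr]
 +(\tau+\tau^2)\int x^2\,b\cdot\xi\,d\mu,
\end{aligned}
\end{equation}
where $g(\tau)=4\tau+10\tau^2-\frac t2(1+4\tau)^2$.
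\end{proposition}

\begin{proof}
For $v\in\mathbb R^{n+1}$ with $|v|<1$, consider the conformal map and its stretch factor
\[
 \phi_v(\xi)=\frac{v+\xi_\parallel+\sqrt{1-|v|^2}\,\xi_\perp}{1+v\cdot\xi},\qquad
 j_v(\xi)=\frac{\sqrt{1-|v|^2}}{1+v\cdot\xi},
\]
where $\xi_\parallel$ and $\xi_\perp$ are the components along $v$ and orthogonal to $v$. Both are smooth in $v$. Given a continuous $h$ with $\int h\,d\mu=0$, set
\begin{gather*}
 H_\varepsilon=\int(1+\varepsilon h(\xi))^{1/q}(1+\varepsilon h(\eta))^{1/q}\,d\pi,\qquad
 W_{\varepsilon,v}=W\|(1+\varepsilon h)j_v^4\|_{L^{1-t}(\nu)},\\
 F(\varepsilon,v)=\int\phi_v\,(1+\varepsilon h)\,d\mu.
\end{gather*}
For a density, these are the values of $H$, $W$ and the barycenter for the image of $(1+\varepsilon h)\mu$ under $\phi_v$. Here we use the conformal invariance of $H$. Since $\partial_vF(0,0)=\Id-M$ is invertible, the equation $F=0$ defines a smooth curve $v(\varepsilon)$ with $v(0)=0$ and
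\[
 v'(0)=-(\Id-M)^{-1}\int h\xi\,d\mu .
\]

Let $\mu_k$ belong to centered densities converging to the state, and form $F_k$ from $\mu_k$ and $h-\int h\,d\mu_k$. Then $F_k\to F$ in $C^1$ near the origin. For each small $\varepsilon$ there are thus $v_k\to v(\varepsilon)$ with $F_k(\varepsilon,v_k)=0$. The corresponding densities are admissible. Passing to the limit, we see that $\alpha/H_\varepsilon+(1-\alpha)W_{\varepsilon,v(\varepsilon)}$ has a local minimum at $\varepsilon=0$. Equivalently, so does $\mathcal L(\varepsilon,v(\varepsilon))$, where
\[
 \mathcal L(\varepsilon,v)=\frac{qH^2}{2H_\varepsilon}+\gamma W_{\varepsilon,v}+b\cdot F(\varepsilon,v).
\]
By \eqref{eq:KW}, $\partial_v\mathcal L(0,0)=0$. Hence $\partial_\varepsilon\mathcal L(0,0)=0$, that is,
\[
 \int h\,d\varpi=\gamma W\int h\,d\nu+\int h\,b\cdot\xi\,d\mu .
\]
This gives \eqref{eq:EL}, the constant $a$ being determined by the total mass.

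Now take $h=x$, so that $v'(0)=-\tau e$. Since $\mathcal L$ is stationary in $v$, the coefficient of $\varepsilon^2$ in $\mathcal L(\varepsilon,-\varepsilon\tau e)$ is nonnegative. Up to $O(\varepsilon^3)$, with $v=-\varepsilon\tau e$,
\begin{align*}
 H_\varepsilon&=H+\frac{2\varepsilon}q\int x\,d\varpi+\frac{\varepsilon^2}{q^2}\Bigl[\kappa\int x^2\,d\varpi-D(x)\Bigr],\\
 (1+\varepsilon x)j_v^4&=1+\varepsilon(1+4\tau)x+\varepsilon^2\bigl[4\tau x^2+\tau^2(10x^2-2)\bigr],\\
 \phi_v&=\xi-\varepsilon\tau(e-x\xi)+\varepsilon^2\tau^2\bigl(x^2\xi-\tfrac12\xi-\tfrac12xe\bigr).
\end{align*}
The coefficient of $\varepsilon^2$ in $\|1+\varepsilon g_1+\varepsilon^2g_2\|_{L^{1-t}(\nu)}$ is $\int g_2\,d\nu-\frac t2\operatorname{Var}_\nu(g_1)$. Since $\mu$ is centered, the coefficient of $\varepsilon^2$ in $F$ is $(\tau+\tau^2)\int x^2\xi\,d\mu$. Collecting terms gives \eqref{eq:second}.
\end{proof}

Combining \eqref{eq:local} and \eqref{eq:EL}, we obtain
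\begin{equation}\label{eq:loc2}
 \int\chi^2(a-\alpha+b\cdot\xi)\,d\mu+\gamma W\int\chi^2\,d\nu
 \le\bigl(\mu(\chi\ne0)^\theta-\alpha\bigr)\int\chi^2\,d\mu+D(\chi).
\end{equation}
The left side equals $\int\chi^2\,d(\varpi-\alpha\mu)$.

\section{Exclusion of nonconstant minimizers}\label{sec:cases}

In this section we prove Theorem~\ref{thm:dual}. If it is false, there is a sequence of pairs $(n,s)$ with $\lambda\to\infty$, each having a state as in Section~\ref{sec:variation}. We omit the index and pass to a subsequence along which $\theta$ and $m$ converge in $[0,1]$. The symbol $o(\cdot)$ refers to this sequence, and $C$ denotes constants independent of the index. We use coordinates in an eigenbasis $e_1,\dots,e_{n+1}$ of $M$, and write $\tau_i=m_i/(1-m_i)$. By \eqref{eq:cost}, uniformly in the unit vector $e$,
\begin{equation}\label{eq:small}
 D(x)=o(\theta)(V+W)=o(\theta).
\end{equation}

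\subsection{The case $m\to0$}

We first bound the first moments. By \eqref{eq:R}, $Z\bar\nu=-\int\xi\,d\mathcal R$. Since $W\le Z$, this and \eqref{eq:KW} give
\[
 W|\bar\nu|\le1-W,\qquad |b|\le C\theta W|\bar\nu|.
\]
Taking $\chi=x$ in \eqref{eq:loc2} gives $\gamma W\int x^2\,d\nu\le(1-\alpha+|b|)m+D(x)=o(\theta)$, uniformly in $e$. Hence $W|\bar\nu|\to0$. As $\int\xi\,d\varpi=Mb+\gamma W\bar\nu$, we get
\[
 \Bigl|\int\xi\,d\varpi\Bigr|^2\le C\theta^2(W|\bar\nu|)^2=o(\theta)(1-W).
\]

Sum \eqref{eq:second} over the eigenbasis. The terms containing $b$ contribute at most $Cm|b|$, and those containing $\bar\nu$ at most $C\theta tW|\bar\nu|^2$. Therefore
\begin{equation}\label{eq:trace}
 \frac\theta2(H-Y)\le\gamma W\sum_i\Bigl[g(\tau_i)\int\xi_i^2\,d\nu-2\tau_i^2\Bigr]+o(\theta)(1-W).
\end{equation}
By convexity, $2\sum_i\tau_i^2\ge2(n+1)/n^2=g(1/n)$. So the sum in \eqref{eq:trace} is at most
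\[
 T=\sum_i\psi(m_i)\int\xi_i^2\,d\nu,\qquad \psi(z)=g\Bigl(\frac z{1-z}\Bigr)-g\Bigl(\frac1n\Bigr).
\]
The function $\psi$ vanishes at $m_0$ and is bounded in $C^2[0,\frac12]$. Since $\sum_i(m_i-m_0)=0$, we have
\[
 |\psi(m_i)|\le C|m_i-m_0|\le Cm,\qquad \sum_i\psi(m_i)\le C\sum_i(m_i-m_0)^2.
\]
Lemma~\ref{lem:moments} now gives
\[
 ZT\le\sum_i\psi(m_i)\bigl[m_0+(1-t)(m_i-m_0)\bigr]+Cm(1-Z)\le Cm(1-W).
\]
Using $W\le Z$ again, we conclude from \eqref{eq:trace} that $H-Y\le o(1)(1-W)$.

On the other hand, $J\le1$ implies
\[
 H\ge\frac1{1+(2^\theta-1)(1-W)}\ge1-\theta(1-W)\ge W^\theta.
\]
By \eqref{eq:gap}, $8(H-Y)\ge H(1-W)\ge\frac12(1-W)$. Since $W<1$, this is a contradiction.

\subsection{The case $0<\lim m<1$}

Here $|b|\le C\theta W$ by \eqref{eq:KW}. Let $\Pi$ be the orthogonal projection onto a plane containing $e_1$ and $b$, which we identify with $\mathbb R^2$. Along a subsequence,
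\[
 \Pi_*\mu\rightharpoonup\hat\mu,\qquad \frac{\gamma W}{\alpha\theta}\Pi_*\nu\rightharpoonup\hat\nu,\qquad
 \frac{a-\alpha}{\alpha\theta}\to\hat a\ge0,\qquad \frac b{\alpha\theta}\to\hat b .
\]
The limit measures live on the closed unit disc. The probability measure $\hat\mu$ is centered, and it is not a point mass because $\lim m>0$. Put $\vartheta=\lim\theta$ and $L(z)=(z^\vartheta-1)/\vartheta$, with $L=\log$ if $\vartheta=0$.

We claim that every Borel set $A\subset\mathbb R^2$ satisfies
\begin{equation}\label{eq:atoms}
 \int_A(\hat a+\hat b\cdot X)\,d\hat\mu(X)+\hat\nu(A)\le\hat\mu(A)\,L(2\hat\mu(A)),
\end{equation}
where the right side is zero if $\hat\mu(A)=0$. By inner regularity we may take $A$ compact. Choose a Lipschitz function $\chi$ with $\mathbf 1_A\le\chi\le1$, supported in the closed $\varepsilon$-neighborhood $A_\varepsilon$ of $A$. By \eqref{eq:small}, $D(\chi\circ\Pi)=o(\theta)$. Dividing \eqref{eq:loc2} by $\alpha\theta$ and passing to the limit, we obtain
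\[
 \int\chi^2(\hat a+\hat b\cdot X)\,d\hat\mu+\int\chi^2\,d\hat\nu\le L(2\hat\mu(A_\varepsilon)+\varepsilon)\int\chi^2\,d\hat\mu .
\]
Letting $\varepsilon\to0$ proves the claim.

The set $\Omega=\{\hat b\cdot X\ge0\}$ has positive $\hat\mu$-measure, since $\hat\mu$ is centered. By \eqref{eq:atoms}, every Borel set $A\subset\Omega$ with $\hat\mu(A)<1/2$ is null for both $\hat\mu$ and $\hat\nu$. Hence $\hat\mu$ has an atom $X_0\in\Omega$ of mass $(1+z)/2$, with $0\le z<1$. Apply \eqref{eq:atoms} to $\{X_0\}$ and to its complement, and add. This gives
\[
 \lim\frac{H-\alpha}{\alpha\theta}\le G(z):=\frac{1+z}2L(1+z)+\frac{1-z}2L(1-z).
\]
Since $1+\vartheta G(z)\le1+z$, the second bound in \eqref{eq:bounds} implies
\begin{equation}\label{eq:mass}
 \hat\nu(\mathbb R^2)\le\frac{(1+z)G(z)}{1+\vartheta}.
\end{equation}

If $z=0$, then $\hat\nu=0$, so $W\to0$ and $b=o(\theta)$. For $e=e_1$, \eqref{eq:second} then reduces to $\kappa am\le o(\theta)$, which is impossible.

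Suppose that $z>0$. The complement of $X_0$ has mass less than $1/2$, so $\hat\nu(\Omega\setminus\{X_0\})=0$. Applied to this complement, \eqref{eq:atoms} gives
\[
 |\hat b|\ge-L(1-z)>0 .
\]
Write $x=X\cdot\hat b/|\hat b|$, and let $x_0\ge0$ be its value at $X_0$. The centering condition yields
\[
 x_0\le\frac{1-z}{1+z},\qquad \int x^2\,d\hat\mu\le\frac{1+z}2x_0^2+\frac{1-z}2\le\frac{1-z}{1+z}.
\]
Taking the scalar product of \eqref{eq:KW} with $b$ and passing to the limit, we get
\[
 |\hat b|\Bigl(1-\int x^2\,d\hat\mu\Bigr)=4\int x\,d\hat\nu\le4x_0\,\hat\nu(\mathbb R^2).
\]
Together with \eqref{eq:mass}, these estimates give
\begin{equation}\label{eq:contra}
 -(1+\vartheta)zL(1-z)\le2(1-z^2)G(z).
\end{equation}
However, $G(0)=0$ and $G'(z)=\frac{1+\vartheta}2[L(1+z)-L(1-z)]$. The function $G'$ is convex on $[0,1)$ and vanishes at zero, while $L(1+z)\le-L(1-z)$ by concavity. Thus
\[
 0<2G(z)\le zG'(z)\le-(1+\vartheta)zL(1-z),
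\]
which contradicts \eqref{eq:contra}.

\subsection{The case $m\to1$}

Let $\delta=1-m>0$ and $x=\xi_1$. The law of $x$ under $\mu$ tends to the uniform measure on $\{\pm1\}$. By \eqref{eq:det}, $W\le(n+1)(\delta/n)^{n/(n+1)}\to0$.

\emph{Step 1: $b=o(\theta)$.}
By \eqref{eq:KW}, the component $b^\perp$ orthogonal to $e_1$ satisfies $|b^\perp|\le C\theta W$. Choose the sign of $e_1$ so that $b_1\ge0$. Then \eqref{eq:loc2} with $\chi=x_+$ gives
\[
 b_1\int x_+^3\,d\mu\le|b^\perp|+|\mu(x>0)^\theta-\alpha|+D(x)=o(\theta).
\]
The integral tends to $1/2$, so $b_1=o(\theta)$.

\emph{Step 2: the mass away from the poles.}
Take $\chi=(1-x^2-4\delta)_+$. By Markov's inequality, $\mu(\chi\ne0)\le1/4$. Since $\alpha-\alpha^2\ge\theta/4$ and $D(\chi)\le4D(x)$, it follows from \eqref{eq:loc2}, \eqref{eq:small} and Step 1 that
\[
 \int\chi^2\,d(\mu+W\nu)=o(V+W).
\]
We also have $V\le32\delta^2+2\int\chi^2\,d\mu$. With $E=\delta^2+W$, we deduce that
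\begin{equation}\label{eq:middle}
 V\le CE,\qquad D(x)=o(\theta E),\qquad (\mu+W\nu)(|x|\le\tfrac12)=o(E).
\end{equation}

\emph{Step 3: an upper bound for $W$.}
Write $\mu(x\ge0)=(1+z)/2$. Since $\mu$ is centered,
\[
 |z|\le\int(1-|x|)\,d\mu\le\frac{\delta+V}2,\qquad\text{so}\qquad z^2\le\frac{\delta^2}4+o(E).
\]
Apply \eqref{eq:loc2} to $\chi_\pm=\min\{2x_\pm,1\}$, using $\mu(\chi_\pm\ne0)\le(1\pm z)/2$, and add. We have $|\varpi-\alpha\mu|\le C\theta(\mu+W\nu)$, so by \eqref{eq:middle} the region $|x|\le1/2$ contributes only $o(\theta E)$. Hence
\[
 \frac{H-\alpha}\alpha\le\frac{(1+z)^{1+\theta}+(1-z)^{1+\theta}}2-1+o(\theta E)\le\frac{\theta(1+\theta)}8\delta^2+o(\theta E).
\]
The left side is at least $(1-\alpha)W\ge\theta W/2$. Therefore $W\le(\frac12+o(1))\delta^2$. Inserting this and \eqref{eq:middle} into \eqref{eq:Y}, we obtain
\begin{equation}\label{eq:Yupper}
 Y\le(\alpha+o(1))\sqrt W+C\delta^2\le\Bigl(\frac\alpha{\sqrt2}+o(1)\Bigr)\delta .
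\end{equation}

\emph{Step 4: the transverse variations.}
Sum \eqref{eq:second} over $i\ge2$. For these indices $\tau_i\le2\delta$, so the right side of the sum is at most $C\theta W+C\delta^2|b|=o(\theta\delta)$. On the left side, \eqref{eq:EL} gives
\[
 \int(1-x^2)\,d\varpi\ge(\alpha-|b|)\delta,\qquad
 \sum_{i\ge2}\Bigl(\int\xi_i\,d\varpi\Bigr)^2\le C\theta^2W^2,
\]
and $\sum_{i\ge2}D(\xi_i)\le\kappa Y$. Thus $Y\ge(\alpha-o(1))\delta$, which contradicts \eqref{eq:Yupper}.

All three cases are impossible, and Theorem~\ref{thm:dual} is proved.\qed

\section{The balanced inequality, equality cases, and sharpness}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be balanced with $\|u\|_p=1$, and put $\rho=|u|^p$, so that $f=|u|^{p-1}$. The Cauchy--Schwarz inequality and positivity of the kernel give
\begin{equation}\label{eq:duality}
 1=\langle f\operatorname{sgn}u,u\rangle^2\le H\,\langle u,P_{2s}u\rangle .
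\end{equation}
By the monotonicity of \eqref{eq:w}, $\|u\|_{r_*}^2=w(4/(\lambda+4))^2\ge w(t)^2=W$. Hence the right side of \eqref{eq:main} is at least $J(\rho)$, and Theorem~\ref{thm:dual} proves \eqref{eq:main}. Equality forces $|u|=1$ and $\langle u,P_{2s}u\rangle=\|u\|_2^2$, so $u$ is constant. The coefficient $\alpha$ is optimal by Remark~\ref{rem:bubbles}, and $1-\alpha$ is optimal by taking $u=1$.

It remains to treat $r<r_*$ when $\lambda>4$. Since $r_*>n/\lambda$, we may increase $r$ and assume $n/\lambda<r<r_*$. Then
\[
 \|U_\varepsilon^+\|_r^2=O(\varepsilon^{2n/r-\lambda})=o(\varepsilon^4)\qquad\text{as }\varepsilon\to0.
\]
Let $\beta=\int x(U_\varepsilon^+)^p\,d\sigma\in(0,1)$ and $z=(1-\beta)/(1+\beta)$. A fixed fraction of the mass of $(U_\varepsilon^+)^p$ lies at distance at least $\varepsilon$ from the pole. Hence $z\ge c\varepsilon^2$, with $c>0$ independent of $\varepsilon$.

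Fix $\varepsilon$, and consider
\[
 u=\Bigl(\frac{1+z}2\Bigr)^{1/p}U_\varepsilon^++A\,U_{\varepsilon'}^-,\qquad A>0 .
\]
As $\varepsilon'\to0$, we have $\int x|u|^p\,d\sigma\to\frac{1-z}2-A^p$, locally uniformly in $A$. By the intermediate value theorem and axial symmetry, we can choose $A$ so that $u$ is balanced and $A^p\to(1-z)/2$. Then $\|u\|_p\to1$, $\limsup\|u\|_r\le\|U_\varepsilon^+\|_r$, and
\[
 \alpha\langle u,P_{2s}u\rangle\to\frac{(1+z)^{1-\theta}+(1-z)^{1-\theta}}2\le1-\frac{\theta(1-\theta)}2z^2 .
\]
An inequality of the form \eqref{eq:question} with a finite lower-order coefficient would therefore imply $\varepsilon^4=o(\varepsilon^4)$, which is absurd.
\end{proof}

We finish with two observations on small values of $n-2s$. For $s=1$, the first uses the same decomposition into positive and negative parts as \cite[Section 2]{WYY2}.

\begin{proposition}\label{prop:low}
If $n-2s>2$, every balanced $u\in H^s(\Sn)$ satisfies
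\[
 \|u\|_p^2\le\alpha\langle u,P_{2s}u\rangle+\frac{4s}{\alpha(n+2s)}\|u\|_{2n/(n-2s+2)}^2 .
\]
\end{proposition}

\begin{proof}
Normalize $\|u\|_p=1$ and let $\rho=|u|^p$. For a coordinate function $x$, put $k_\pm=\int x_\pm^2\,d\mu$, $k=k_++k_-$, and $l=\int x_+\,d\mu=\int x_-\,d\mu$. Since $l^2\le k_\pm\,\mu(\pm x>0)$, we have $l^2\le k_+k_-/k$. Positivity of the kernel, \eqref{eq:HLS}, and the inequalities of H\"older and Jensen give
\[
 \int xy\,d\pi\le\sum_\pm\|x_\pm\|_{L^q(\mu)}^2\le\sum_\pm k_\pm\Bigl(\frac{l^2}{k_\pm}\Bigr)^\theta
 \le k\Bigl(\frac{2k_+k_-}{k^2}\Bigr)^\theta\le\alpha k .
\]
Summing over the coordinates yields $H-\kappa Y\le\alpha$, and so $\alpha/H\ge1-\kappa Y/\alpha$. As in \eqref{eq:higher}, $Y\le w(2/(\lambda+2))=\|u\|_{2n/(\lambda+2)}^2$. Now apply \eqref{eq:duality}.
\end{proof}

\begin{remark}\label{rem:circle}
Let $n=1$ and $u=1+\varepsilon\cos2\varphi$, where $\varphi$ is the angle. At order $\varepsilon^2$, \eqref{eq:main} requires
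\[
 \alpha(p-1)\frac{3+2s}{3-2s}+(1-\alpha)(r_*-1)-(p-1)\ge0 .
\]
As $s\to0$, the left side equals $(\frac43-\frac{16}5\log2)s+o(s)$, which is negative. So \eqref{eq:main} does not hold for all pairs $(n,s)$.
\end{remark}

\appendix
\section{An estimate for the symbol}

\begin{lemma}\label{lem:symbol}
If $n\ge3$, $0<s\le1$, $0<c<1$ and $z\ge0$, then $\Lambda_s(cz)-1\le c^s(\Lambda_s(z)-1)$.
\end{lemma}

\begin{proof}
For $s=1$ this is an identity, so let $s<1$ and $z_0=(n-1)^2/4\ge1$. The function $\Lambda_s$ is holomorphic off $(-\infty,-z_0]$, continuous up to each side of the cut, and $O(|z|^s)$ at infinity. Cauchy's formula for $(\Lambda_s(z)-1)/z$ gives
\[
 \Lambda_s(z)-1=\int_0^\infty\frac z{z+\tau}\,\omega(\tau)\,\frac{d\tau}\tau,\qquad
 \omega(\tau)=\frac1\pi\operatorname{Im}\Lambda_s(-\tau+i0).
\]
After the substitution $\tau\mapsto c\tau$, it suffices to show that $\omega(\tau)/\tau^s$ is nondecreasing. We have $\omega=0$ on $(0,z_0]$. For $\tau=z_0+y^2$ with $y>0$, the reflection formula gives
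\[
 \omega(\tau)=C_{n,s}\tanh(\pi y)\,\biggl|\frac{\Gamma(\frac12+s+iy)}{\Gamma(\frac12+iy)}\biggr|^2,\qquad C_{n,s}>0 .
\]
Since $\tanh$ is increasing, the product formula for $\Gamma$ yields
\[
 (\log\omega)'(\tau)\ge\int_0^s\sum_{k\ge0}\frac{2X_k}{(X_k^2+y^2)^2}\,dv,\qquad X_k=k+\frac12+v .
\]
For $X>0$ we have
\[
 \frac{2X}{(X^2+y^2)^2}\ge\frac1{(X-\frac12)^2+y^2+\frac14}-\frac1{(X+\frac12)^2+y^2+\frac14}.
\]
Telescoping and applying Jensen's inequality, we conclude that
\[
 (\log\omega)'(\tau)\ge\int_0^s\frac{dv}{v^2+y^2+\frac14}\ge\frac s{y^2+\frac14+\frac{s^2}3}\ge\frac s\tau .\qedhere
\]
\end{proof}

\end{document}
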